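\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
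\newcommand{\dfc}{\operatorname{def}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\us}{\underline{\sigma}}
\renewcommand{\theta}{\vartheta}
\renewcommand{\phi}{\varphi}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\sca}[2]{\langle #1,#2\rangle}

\title{The Le Cam distance for inference on the volatility\\ from noisy observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A continuous martingale with deterministic volatility $\sigma$ is observed at $n$ equidistant times under Gaussian measurement error. Rei\ss{} (2011) proved asymptotic equivalence with a Gaussian shift experiment with drift $\sqrt{2\sigma}$ when $\sigma^2$ has H\"older regularity $\alpha>(1+\sqrt5)/4$, and asked for the critical regularity. We show that equivalence holds if and only if $\alpha>1/2$, and that for every such $\alpha$ the Le Cam distance has the exact order $n^{-(2\alpha-1)/(8\alpha+4)}$. We also find the exact order when the noise level varies with $n$. A modified drift gives a single approximation which is valid down to noise level zero.
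\end{abstract}

\section{Introduction}

High-frequency prices are commonly described as a martingale which is seen through microstructure noise. The benchmark for statistical theory in this area is the model
\begin{equation}\label{EqObs}
Y_i=X_{i/n}+\eps_i,\qquad X_t=\int_0^t\sigma(s)\,dB_s,\qquad i=1,\ldots,n,
\end{equation}
where the Brownian motion $B$ and the errors $\eps_i\sim\cN(0,\delta^2)$ are independent, $\delta$ is known and the deterministic function $\sigma$ is unknown. For parametric families, \citet{GJ} established local asymptotic normality, with rate $n^{-1/4}$ when $\delta>0$ is fixed. For nonparametric estimation of the integrated and the spot volatility see, for instance, \citet{Zhang} and \citet{MSH}.

The structure behind these results was identified by \citet[Theorem 6.2]{Reiss}. He showed that \eqref{EqObs} is asymptotically equivalent to observing
\begin{equation}\label{EqG0}
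dY_t=\sqrt{2\sigma(t)}\,dt+\delta^{1/2}n^{-1/4}\,dW_t,\qquad t\in[0,1],
\end{equation}
if $\sigma^2$ is bounded away from zero and lies in a H\"older ball of order $\alpha>(1+\sqrt5)/4\approx0.81$. He gave counterexamples for $\alpha\le1/4$ with fixed $\delta$ and for $\alpha<1/3$ with varying $\delta$, and left the range in between as an open problem. \citet{BHMR} extended the first step of his proof, from discrete to continuous observation of $X$, to multivariate and rough volatilities. \citet{BMR} developed a general scheme for passing from covariance to mean models; it requires the covariance matrix to be approximable in a space whose dimension is small compared with the tenth root of the sample size. We know of no result which narrows the gap left by Rei\ss.

This paper closes the gap and determines the size of the approximation error. By our main result, Theorem \ref{ThmMain}, the Le Cam distance between \eqref{EqObs} and \eqref{EqG0} is for fixed $\delta>0$ and every $\alpha>0$ of the exact order
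\[
1\wedge n^{-(2\alpha-1)/(8\alpha+4)}.
\]
Equivalence therefore holds if and only if $\alpha>1/2$, as it does for regression and density estimation [\citet{BL}, \citet{Nussbaum}, \citet{BZ}]. No other pointwise transformation of $\sigma(t)$ in the drift gives a better order. The theorem is uniform in the noise level. For $\delta=\delta_n=o(\sqrt n)$ and $\alpha>1/2$, it shows that equivalence with \eqref{EqG0} holds if and only if
\[
\delta_n\,n^{(8\alpha+3)/(16\alpha+10)}\to\infty .
\]
This restriction disappears when $\sqrt{2\sigma}$ is replaced by a drift which interpolates between the square root and the logarithm.

The rate is the one that \citet{RSH} found for density estimation from $\sqrt n$ observations. Their upper bound builds on the Haar construction of \citet{BCLZ} and is limited to regularity at most one. Ours has no such limit and uses a different coupling. We start from the Stein kernel representation of the Gaussian interpolation in \citet{NPS} and \citet{LNP}. The new step is to keep only a triangular part of the kernel. This changes the transport but not the interpolating laws, and it produces an error governed by a Sobolev-type norm of order $1/2$. The coupling takes the place of the Hungarian construction in \citet{Nussbaum} and \citet{GN}; a different use of Stein kernels for strong approximation is due to \citet{Chatterjee}. Cutting the data into independent blocks and separating odd from even blocks are ideas of \citet{Reiss}. The lower bound follows the testing scheme of \citet{BZ}, with the asymmetric priors of \citet{RSH}.

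For experiments $\cE=(\PP_\theta)_{\theta\in\Theta}$ and $\cG=(\QQ_\theta)_{\theta\in\Theta}$, the deficiency is
$\dfc(\cE,\cG)=\inf_{\sK}\sup_\theta\norm{\sK\PP_\theta-\QQ_\theta}_{\TV}$. Here $\sK$ runs through the Markov kernels and $\norm{\PP-\QQ}_{\TV}=\sup_A|\PP(A)-\QQ(A)|$. The Le Cam distance $\Delta(\cE,\cG)$ is the larger of the two deficiencies, and asymptotic equivalence means that it tends to zero. For losses with values in $[0,1]$, a Bayes risk in $\cE$ exceeds the corresponding one in $\cG$ by at most $\dfc(\cE,\cG)$; see \citet{LY}.

Section \ref{SecModels} introduces the experiments, and Section \ref{SecBlocks} reduces \eqref{EqObs} to independent blocks. The coupling is constructed in Section \ref{SecCoupling}. It is applied to a single block in Section \ref{SecLoc}, and the blocks are put together in Section \ref{SecGlob}. Section \ref{SecLower} supplies the lower bounds and the main theorem, which is discussed in Section \ref{SecDisc}. The more computational proofs are in the Appendix, which begins with the facts on the Hellinger distance $H$ that we need.

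\section{The regression model and the Gaussian shift experiments}\label{SecModels}

For $\alpha>0$, put $p=\lceil\alpha\rceil-1$, $\beta=\alpha\wedge1$ and
\[
\norm{f}_{C^\alpha}=\sum_{j=0}^p\norm{f^{(j)}}_\infty+[f^{(p)}]_{\alpha-p},\qquad
[f]_\gamma=\sup_{s\ne t}\frac{|f(s)-f(t)|}{|s-t|^\gamma}.
\]
The parameter is $\theta=\sigma^2$, and all experiments are indexed by
\[
\cS=\cS(\alpha,R,\us^2)=\Bigl\{\theta\in C^\alpha([0,1])\Bigm|\norm{\theta}_{C^\alpha}\le R,\ \min_t\theta(t)\ge\us^2\Bigr\}.
\]
Except in Corollary \ref{CorIff}, we assume $0<\us^2<R$. Three quantities describe the noise:
\[
\rho=n\delta^2,\qquad \ell=\sqrt{1+\rho},\qquad N=n/\ell .
\]
About $\ell$ consecutive observations are needed for the signal to become visible, so $N$ is the effective sample size. For fixed $\delta>0$ it is of order $\sqrt n$. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $(\alpha,R,\us^2)$, never on $n$ or $\delta$. We assume throughout that $N\ge N_0$ for a sufficiently large $N_0=N_0(\alpha,R,\us^2)$.

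Up to the factor $\ell$, the Fisher information per observation for a constant parameter $x$ is asymptotically $I_\rho(x)$; compare \citet{GJ}. This function and its variance-stabilizing transform are
\begin{equation}\label{EqFisher}
I_\rho(x)=\frac{\ell\,(x+2\rho)}{2\,(x(x+4\rho))^{3/2}},\qquad F_\rho(x)=\int_1^xI_\rho(y)^{1/2}\,dy .
\end{equation}
On $[\us^2,R]$ we have $I_\rho\asymp1$ and $|I_\rho'|\lesssim1$, uniformly in $\rho\ge0$.

\begin{definition}
The experiment $\cE_0$ consists of the observations \eqref{EqObs}, where $\delta\ge0$. For a bounded measurable $F:[\us^2,R]\to\R$, which may depend on $n$ and $\delta$, the experiment $\cG(F)$ consists of
\[
dY_t=F(\theta(t))\,dt+N^{-1/2}\,dW_t,\qquad t\in[0,1].
\]
We put $\cG_*=\cG(F_\rho)$. For $\delta>0$, the experiment \eqref{EqG0} is denoted by $\cG_0$.
\end{definition}

Without noise, the drift in $\cG_*$ is $2^{-1/2}\log\sigma^2$. Multiplication by a constant turns $\cG_0$ into $\cG(\tilde F_\rho)$, where $\tilde F_\rho(x)=\sqrt2\,(\ell^2x/\rho)^{1/4}$. The two transforms are related by
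\begin{equation}\label{EqPsi}
\tilde F_\rho'(x)^2=I_\rho(x)\,\Psi\Bigl(\frac{x}{4\rho}\Bigr),\qquad
\Psi(y)=\frac{(1+y)^{3/2}}{1+2y}=1-\frac y2+O(y^2)\quad(y\to0).
\end{equation}
For the upper bounds, $F$ will be either $F_\rho$ with $\rho\ge0$ or $\tilde F_\rho$ with $\rho\ge1$. All that we use is
\begin{equation}\label{EqF}
F'\asymp1,\qquad |F''|\lesssim1\qquad\text{on }[\us^2,R].
\end{equation}
We write $\zeta=\sup_{[\us^2,R]}|(F')^2-I_\rho|$. Thus $\zeta=0$ in the first case and $\zeta\lesssim\rho^{-1}$ in the second.

\section{Independent blocks}\label{SecBlocks}

Let $\theta_i$ be the average of $\theta$ over the cell $J_i=((i-1)/n,i/n]$. With $Y_0=0$, the increments $Z_i=\sqrt n(Y_i-Y_{i-1})$ are equivalent to $(Y_i)$ and satisfy
\[
Z\sim\cN(0,\Sigma_\theta),\qquad\Sigma_\theta=\diag(\theta_1,\ldots,\theta_n)+\rho L_n'.
\]
Here $L_q$ is the tridiagonal $q\times q$ matrix with $2$ on the diagonal and $-1$ next to it, and $L_q'$ is the same matrix with first diagonal entry $1$. Inverses of such matrices are concentrated within distance $\ell$ of the diagonal. The next lemma, proved in Section \ref{AppGreen}, makes this precise.

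\begin{lemma}\label{LemGreen}
There is $c_0=c_0(\us^2)>0$ such that the following holds with $\omega(i)=e^{-c_0|i|/\ell}$. Let $x_1,\ldots,x_q\in[\us^2,R]$ and $\Gamma=(\diag(x_1,\ldots,x_q)+\rho L_q)^{-1}$.
\begin{enumerate}
\item[(i)] $0\le\Gamma_{ij}\lesssim\ell^{-1}\omega(i-j)$. This remains true with $L_q'$ in place of $L_q$.
\item[(ii)] $\rho\Gamma_{i1}\le\omega(i)$ and $\rho\Gamma_{iq}\le\omega(q+1-i)$.
\item[(iii)] If $|x_i-x_j|\le\lambda(|i-j|/\ell)^\beta$ for all $i,j$, then
\[
\Bigl|\frac\ell2\sum_{j=1}^q\Gamma_{ij}^2-I_\rho(x_i)\Bigr|\lesssim\lambda+\omega(i)+\omega(q+1-i).
\]
\end{enumerate}
\end{lemma}

The block length will be the optimal bandwidth for estimating $\theta$. Put
\[
b=\lceil nN^{-1/(2\alpha+1)}\rceil,\qquad h=b/n,\qquad m=\lfloor n/b\rfloor,\qquad M=Nh=b/\ell .
\]
The blocks are $\Lambda_k=((k-1)h,kh]$ for $k<m$ and $\Lambda_m=((m-1)h,1]$. Each contains between $b$ and $2b$ cells, and $M$ is the effective sample size per block. We have
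\begin{equation}\label{EqScales}
m\asymp N^{1/(2\alpha+1)},\qquad h^\alpha\asymp M^{-1/2},\qquad
\sqrt{m/M}\asymp r_N:=N^{-(2\alpha-1)/(4\alpha+2)}.
\end{equation}

\begin{definition}
Let $c_k=(k-1)b+1$ be the index of the first cell in $\Lambda_k$, and let $Z^{(k)}$ be the vector of those $Z_i$ with $J_i\subset\Lambda_k$ and $i\ne c_k$. Its law is denoted by $\PP_\theta^k$. The experiment $\cE_{\rm bl}$ consists of $Z^{(1)},\ldots,Z^{(m)}$.
\end{definition}

Since $\Sigma_\theta$ is tridiagonal, the $Z^{(k)}$ are independent. Their covariance matrices have the form $\diag(\theta_i)+\rho L_q$. Likewise, $\cG(F)$ is the product of the laws $\QQ_\theta^k$ of the increments of $Y$ on $\Lambda_k$. In both experiments, the parameter on one block can be estimated from blocks of the other parity; see Section \ref{AppPilot}.

\begin{lemma}\label{LemPilot}
For each $k$ there is an estimator $\hat\theta^k$ in $\cE_{\rm bl}$ which uses only the blocks $j$ with $j-k$ odd, takes values in a finite subset of $\cS$, and satisfies
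\[
\sup_{\theta\in\cS}\E_\theta\Bigl[\sup_{\Lambda_k}|\hat\theta^k-\theta|^6\Bigr]\lesssim M^{-3}.
\]
The same is true in $\cG(F)$ under \eqref{EqF}.
\end{lemma}

As in \citet[Proposition 6.1]{Reiss}, the discarded observations can be simulated from an estimated conditional law. We need the following quantitative version, proved in Section \ref{AppCut}.

\begin{proposition}\label{PropCut}
Let $\hat x_1,\ldots,\hat x_n$ be statistics in $\cE_{\rm bl}$ with values in $[\us^2,R]$. There is a Markov kernel $\sK$ such that for all $\theta\in\cS$
\begin{equation}\label{EqCut}
H^2\Bigl(\sK\bigotimes_k\PP_\theta^k,\ \cN(0,\Sigma_\theta)\Bigr)\lesssim
\sum_{k=1}^m\Bigl(\frac1\ell\sum_{i=1}^n\omega(i-c_k)\,\E_\theta[(\hat x_i-\theta_i)^4]^{1/4}\Bigr)^2 .
\end{equation}
In particular, $\Delta(\cE_0,\cE_{\rm bl})\lesssim\sqrt{m/M}$.
\end{proposition}

\section{A coupling for Gaussian quadratic forms}\label{SecCoupling}

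Our blocks are too long for $\theta$ to be replaced by a constant on each of them. We must therefore compare a covariance model and a shift model whose parameter has high dimension. The following bound does not involve that dimension. We write $|\cdot|$ for the Euclidean norm, $\norm{\cdot}$ for the operator norm and $\norm{\cdot}_{\HS}$ for the Hilbert--Schmidt norm.

\begin{proposition}\label{PropCoupling}
Let $A_1,\ldots,A_d$ be symmetric $q\times q$ matrices. Put $A(x)=\sum_lx_lA_l$ and $\cI=(\frac12\tr(A_kA_l))_{k,l}$, and assume
\[
\norm{A_l}\le\eta\quad(1\le l\le d),\qquad\norm{A(x)}_{\HS}\le K|x|\quad(x\in\R^d).
\]
For $\norm{A(x)}\le1/2$, let $\PP_x=\cN(0,(\Id-A(x))^{-1})$ and $\QQ_x=\cN(x,\Id)$. There are Markov kernels $\sK,\sK'$, not depending on $x$, such that $H(\sK\PP_x,\QQ_x)$ and $H(\PP_x,\sK'\QQ_x)$ are both at most
\[
(1+|x|)\Bigl(K\eta\,(2+K|x|)\Bigl(\sum_{l=1}^dl\,x_l^2\Bigr)^{1/2}+|(\cI-\Id)x|\Bigr).
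\]
\end{proposition}

The proof uses the superposition principle [\citet[Theorem 8.2.1]{AGS}], which states the following. Let $(\mu_u)_{u\in[0,T]}$ be a weakly continuous family of probability measures on $\R^d$. Suppose that it solves $\partial_u\mu_u+\operatorname{div}(v_u\mu_u)=0$ in the sense of distributions, for a Borel vector field with $\int_0^T\!\int|v_u|^2\,d\mu_u\,du<\infty$. Then there is a random absolutely continuous curve $(\gamma_u)$ such that $\gamma_u\sim\mu_u$ for every $u$ and, almost surely, $\dot\gamma_u=v_u(\gamma_u)$ for almost every $u$.

\begin{proof}
\emph{Step 1: the transport.} Let $\xi\sim\cN(0,\Id_q)$ and $G\sim\cN(0,\Id_d)$ be independent, and put
\[
S_k=\tfrac12(\xi^\top A_k\xi-\tr A_k),\qquad\tau_{kl}=\tfrac12\xi^\top A_kA_l\xi .
\]
The matrix $\tau$ is symmetric with mean $\cI$. Gaussian integration by parts gives the Stein identity $\E[S_k\phi(S)]=\sum_l\E[\tau_{kl}\partial_l\phi(S)]$. Let $\pi_{kl}$ be $1$, $1/2$ or $0$ according as $k>l$, $k=l$ or $k<l$, and define
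\begin{equation}\label{EqSplit}
U_{kl}=\pi_{kl}(\tau-\cI)_{kl}+\tfrac12(\cI-\Id)_{kl}.
\end{equation}
Then $U$ is a function of $\xi$ with $U+U^\top=\tau-\Id$.

For $u\in[0,\pi/2]$, let $\mu_u$ be the law of $V_u=G\cos u+S\sin u$. For $\phi\in C_c^\infty(\R^d)$, the Stein identities for $S$ and $G$, the symmetry of the Hessian and a further integration by parts in $G$ give
\begin{equation}\label{EqCont}
\begin{split}
\frac{d}{du}\E[\phi(V_u)]&=\sin u\cos u\sum_{k,l}\E[(\tau-\Id)_{kl}\,\partial_{kl}\phi(V_u)]\\
&=2\sin u\cos u\sum_{k,l}\E[U_{kl}\,\partial_{kl}\phi(V_u)]
=2\sin u\ \E\sca{UG}{\nabla\phi(V_u)}.
\end{split}
\end{equation}
Hence $(\mu_u)$ solves the continuity equation for a jointly Borel version of
\[
v_u(y)=2\sin u\ \E[UG\mid V_u=y].
\]
This field is square integrable because $\E|UG|^2<\infty$. Let $(\gamma_u)$ be the curve given by the superposition principle. Its endpoints $\gamma_0$ and $\gamma_{\pi/2}$ have the laws of $G$ and $S$.

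\emph{Step 2: the kernels.} For $\norm{A(x)}\le1/2$, put
\[
p_u(y)=\exp(\sca xy-\psi(u)),\qquad\psi(u)=\log\E\exp\sca x{V_u}.
\]
Then $p_0(G)$ is the density of $\QQ_x$ with respect to $\QQ_0$, and $p_{\pi/2}(S)$ is that of $\PP_x$ with respect to $\PP_0$. In particular, $S$ is sufficient for $(\PP_x)$. The kernel $\sK$ computes $S$ and then applies the conditional law of $\gamma_0$ given $\gamma_{\pi/2}$. The kernel $\sK'$ applies the conditional law of $\gamma_{\pi/2}$ given $\gamma_0$, followed by that of $\xi$ given $S$. Neither depends on $x$.

Reweight the law of $\gamma$ once by $p_{\pi/2}(\gamma_{\pi/2})$ and once by $p_0(\gamma_0)$. Under these two measures, $\gamma_0$ has the laws $\sK\PP_x$ and $\QQ_x$. Drawing $\xi$ given $S=\gamma_{\pi/2}$ produces the laws $\PP_x$ and $\sK'\QQ_x$. Both Hellinger distances are therefore at most
\[
D=\bigl\Vert p_{\pi/2}(\gamma_{\pi/2})^{1/2}-p_0(\gamma_0)^{1/2}\bigr\Vert_{L^2}.
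\]
Write $\E_u[\,\cdot\,]=\E[p_u(V_u)\,\cdot\,]$. We differentiate along the curve and use Minkowski's inequality and $\gamma_u\sim\mu_u$ to obtain
\[
D\le\frac12\int_0^{\pi/2}\E_u\bigl[(\sca x{v_u(V_u)}-\psi'(u))^2\bigr]^{1/2}\,du .
\]
Identity \eqref{EqCont} also holds for $\phi=\exp\sca x\cdot$, since all integrands are bounded by a polynomial times $\exp(|\xi|^2/4+|x||G|)$. It shows that $\psi'(u)=\E_u\sca x{v_u(V_u)}$. The expectation in the last display is thus a variance. We bound it by the second moment and apply the conditional Jensen inequality, noting that the weight $p_u(V_u)$ is a function of $V_u$. This gives
\begin{equation}\label{EqD}
D\le\int_0^{\pi/2}\sin u\ \E_u[\sca{U^\top x}G^2]^{1/2}\,du\le\sup_u\E_u[\sca{U^\top x}G^2]^{1/2}.
\end{equation}

\emph{Step 3: the moment bound.} Under $\E_u$, the vectors $G\sim\cN(x\cos u,\Id)$ and $\xi\sim\cN(0,\Sigma_u)$ are independent, where $\Sigma_u=(\Id-A(x)\sin u)^{-1}$. Hence
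\begin{equation}\label{EqIndep}
\E_u[\sca{U^\top x}G^2]\le(1+|x|^2)\,\E_u|U^\top x|^2 .
\end{equation}
We have $\norm{\Sigma_u}\le2$ and $\norm{\Sigma_u-\Id}_{\HS}\le2K|x|$. Adding variance and squared bias, we get for any $q\times q$ matrix $C$
\begin{equation}\label{EqQF}
\E_u[(\xi^\top C\xi-\tr C)^2]\le(8+4K^2|x|^2)\norm C_{\HS}^2 .
\end{equation}
With $C_l=\sum_k\pi_{kl}x_kA_kA_l$, definition \eqref{EqSplit} reads
\[
(U^\top x)_l=\tfrac12(\xi^\top C_l\xi-\tr C_l)+\tfrac12((\cI-\Id)x)_l .
\]
Finally,
\[
\sum_l\norm{C_l}_{\HS}^2\le K^2\eta^2\sum_l\sum_{k\ge l}x_k^2=K^2\eta^2\sum_kk\,x_k^2 .
\]
Together with \eqref{EqD}--\eqref{EqQF}, this proves the assertion.
\end{proof}

\begin{remark}
The symmetric choice $U=(\tau-\Id)/2$ corresponds to the representation in \citet{NPS} and \citet{LNP}. It would give $d\,|x|^2$ instead of $\sum_llx_l^2$. For the Fourier or Walsh coefficients of a function in $C^\alpha$, the latter sum is bounded uniformly in $d$ as soon as $\alpha>1/2$.
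\end{remark}

\section{Localization}\label{SecLoc}

On a single block, and near a known centre $\theta^0$, the model is close to an exponential family as in Proposition \ref{PropCoupling}, with $\eta\asymp M^{-1/2}$. The vector $x$ consists of the Walsh coefficients of the rescaled function $\sqrt MF'(\theta^0)(\theta-\theta^0)$. By Lemma \ref{LemGreen}, the matrix $\cI$ acts like an average over about $\ell$ cells, so it changes a H\"older function only slightly. This leads to the following result, proved in Section \ref{AppLoc}.

\begin{proposition}\label{PropLoc}
Assume $\alpha>1/2$ and \eqref{EqF}. For every block $k$ and every $\theta^0\in\cS$ there are Markov kernels $\sK,\sK'$ such that for all $\theta\in\cS$
\[
H(\sK\PP_\theta^k,\QQ_\theta^k)+H(\PP_\theta^k,\sK'\QQ_\theta^k)\lesssim
(M^{-1/2}+\zeta)\Bigl(1+\sqrt M\sup_{\Lambda_k}|\theta-\theta^0|\Bigr)^3 .
\]
\end{proposition}

The bound is valid on all of $\cS$ and grows polynomially with the distance from the centre. We may therefore insert an estimated centre and take expectations. This is why no logarithmic factor will appear.

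\section{Globalization}\label{SecGlob}

We exchange the even and the odd blocks in turn, following \citet{Nussbaum} and \citet{Reiss}.

\begin{theorem}\label{ThmUpper}
Assume $\alpha>1/2$ and \eqref{EqF}. Then
\[
\Delta(\cE_0,\cG(F))\lesssim\sqrt m\,(M^{-1/2}+\zeta).
\]
\end{theorem}

\begin{proof}
By Proposition \ref{PropCut}, we may replace $\cE_0$ by $\cE_{\rm bl}$. Grouping the blocks by parity, write $\cE_{\rm bl}=\cE_{\rm odd}\otimes\cE_{\rm even}$ and $\cG(F)=\cG_{\rm odd}\otimes\cG_{\rm even}$.

Keep the data of $\cE_{\rm odd}$ and compute from them the estimators $\hat\theta^k$ of Lemma \ref{LemPilot} for even $k$. To each even block apply, independently, the kernel $\sK$ of Proposition \ref{PropLoc} with centre $\hat\theta^k$. There are finitely many possible centres, so this defines a Markov kernel. Given the odd blocks, the centres are fixed and the even blocks still have the law $\bigotimes_{k\text{ even}}\PP_\theta^k$. By \eqref{EqHProd} and \eqref{EqHCond}, the squared Hellinger distance between the output and the observation in $\cE_{\rm odd}\otimes\cG_{\rm even}$ is at most a constant times
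\[
(M^{-1/2}+\zeta)^2\sum_{k\text{ even}}\E_\theta\Bigl[\Bigl(1+\sqrt M\sup_{\Lambda_k}|\hat\theta^k-\theta|\Bigr)^6\Bigr]\lesssim m\,(M^{-1/2}+\zeta)^2 .
\]
The kernels $\sK'$ give the same bound in the opposite direction.

Next keep the data of $\cG_{\rm even}$, and use the second part of Lemma \ref{LemPilot} to find centres for the odd blocks. The same argument compares $\cE_{\rm odd}\otimes\cG_{\rm even}$ with $\cG_{\rm odd}\otimes\cG_{\rm even}$. The triangle inequality completes the proof.
\end{proof}

\section{Lower bounds and the exact rate}\label{SecLower}

Now let $\alpha>0$ be arbitrary. On each block, the log-likelihood ratio between two nearby parameters has skewness of order $M^{-1/2}$, while in a Gaussian shift it has none. We shall accumulate this difference over the blocks.

Fix $x_0\in(\us^2,R)$ and a smooth function $\phi\ge0$, $\phi\not\equiv0$, with support in $[1/3,2/3]$. Both are chosen in terms of $(\alpha,R,\us^2)$ only. By \eqref{EqScales}, after multiplying $\phi$ by a small constant, $\cS$ contains all functions
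\begin{equation}\label{EqCube}
\theta^z(t)=x_0+M^{-1/2}\sum_{k=1}^{m-1}z_k\,\phi(t/h-k+1),\qquad z\in\{0,1\}^{m-1}.
\end{equation}
On this subfamily, each of $\cE_{\rm bl}$ and $\cG(F)$ consists of $m-1$ independent copies of a binary experiment and an uninformative last block. In $\cG(F)$, the binary experiment is equivalent to $\{\cN(0,1),\cN(\sqrt{2a_F},1)\}$. Here $a_F$, and the value $a_*$ with which it will be compared, are
\[
a_F=\frac M2\int_0^1\bigl(F(x_0+M^{-1/2}\phi(t))-F(x_0)\bigr)^2dt,\qquad
a_*=\frac12I_\rho(x_0)\norm\phi_{L^2}^2\asymp1 .
\]
Give the alternative $z_k=1$ the prior odds $e^u$. Let $\err(u)$ be the Bayes error probability on one block of $\cE_{\rm bl}$, and let $\err_a(u)$ be the one for $\{\cN(0,1),\cN(\sqrt{2a},1)\}$. The following expansion is proved in Section \ref{AppEdge}.

\begin{lemma}\label{LemEdge}
For $a>0$ we have $\partial_a\err_a(u)=-\chi_a(u)$, where
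\[
\chi_a(u)=\frac{\exp(-a/4-u^2/(4a))}{4\sqrt{\pi a}\,\cosh(u/2)} .
\]
There are numbers $a=a_*+O(M^{-1/2})$ and $\varsigma\asymp M^{-1/2}$ such that, uniformly in $u\in\R$,
\[
\err(u)=\err_a(u)+\varsigma\,u\,\chi_a(u)+O(M^{-1}).
\]
\end{lemma}

The correction is odd in $u$, whereas a change of $a$ has an effect that is even in $u$. No choice of $F$ can cancel it.

\begin{proposition}\label{PropLower}
For every bounded measurable $F$, with a constant that does not depend on $F$,
\[
\Delta(\cE_0,\cG(F))\gtrsim1\wedge\sqrt m\,\bigl(M^{-1/2}+|a_F-a_*|\bigr).
\]
Moreover, both $\dfc(\cE_0,\cG_*)$ and $\dfc(\cG_*,\cE_0)$ are $\gtrsim1\wedge\sqrt{m/M}$.
\end{proposition}

\begin{proof}
Restricting the parameter to \eqref{EqCube} does not increase deficiencies. For these parameters, $\theta_i=x_0$ whenever $|i-c_k|\le b/4$ for some $k$. Using \eqref{EqCut} with $\hat x_i=x_0$, we see that the restrictions of $\cE_0$ and $\cE_{\rm bl}$ are at distance $O(\sqrt m\,e^{-c_0M/4})$. This is negligible compared with $1\wedge\sqrt{m/M}$, so we may work with $\cE_{\rm bl}$.

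Let $\mathcal A$ and $\mathcal B$ be binary experiments whose Bayes errors, for a common prior, are $y_1>y_2$, where $1\lesssim y_1\le1/2$. We claim that for large $j$
\begin{equation}\label{EqTensor}
\dfc(\mathcal A^{\otimes j},\mathcal B^{\otimes j})\gtrsim1\wedge\sqrt j\,(y_1-y_2).
\end{equation}
Use the product prior on $\{0,1\}^j$. Let the loss be one if more than $t=\lfloor jy_1\rfloor$ coordinates are misclassified, and zero otherwise. The posterior is a product measure. Given the data and any decision, the number of errors is thus a sum of independent Bernoulli variables, and the coordinatewise Bayes rule minimizes each of their parameters. This rule is therefore optimal, and the two Bayes risks are $\PP(\Bin(j,y)>t)$ with $y=y_1,y_2$. The derivative of this probability in $y$ is $j\,\PP(\Bin(j-1,y)=t)\ge0$. By Stirling's formula it is $\gtrsim\sqrt j$ for $y_1-j^{-1/2}\le y\le y_1$. This proves \eqref{EqTensor}.

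Lemma \ref{LemEdge} shows that $\err(u)\gtrsim1$ for bounded $u$, and that
\begin{equation}\label{EqDiff}
\err(u)-\err_{a_F}(u)=\int_a^{a_F}\chi_y(u)\,dy+\varsigma\,u\,\chi_a(u)+O(M^{-1}).
\end{equation}
Take $u=1$ if $a_F\ge a$ and $u=-1$ otherwise. The first two terms on the right then have the same sign, so
\[
|\err(u)-\err_{a_F}(u)|\gtrsim(1\wedge|a_F-a|)+M^{-1/2}\gtrsim(1\wedge|a_F-a_*|)+M^{-1/2}.
\]
The first assertion follows from \eqref{EqTensor} with $j=m-1$.

For $F=F_\rho$, Taylor's formula gives $a_F=a_*+O(M^{-1/2})$. Hence $|a_F-a|\le C_1\varsigma$ for a constant $C_1$, and \eqref{EqDiff} equals $(a_F-a+\varsigma u)\chi_a(u)+O(M^{-1})$ for bounded $u$. The choices $u=\pm(C_1+1)$ give differences of order $M^{-1/2}$ with either sign. Now \eqref{EqTensor} bounds both deficiencies from below.
\end{proof}

We arrive at the main result. Recall that $N=n/\sqrt{1+n\delta^2}$ and $r_N=N^{-(2\alpha-1)/(4\alpha+2)}$.

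\begin{theorem}\label{ThmMain}
Let $\alpha>0$ and $0<\us^2<R$. The following statements hold uniformly over all $n$ and $\delta\ge0$ with $N\ge N_0(\alpha,R,\us^2)$.
\begin{enumerate}
\item[(a)] For the variance-stabilized Gaussian shift,
\[
\dfc(\cE_0,\cG_*)\asymp\dfc(\cG_*,\cE_0)\asymp\inf_F\Delta(\cE_0,\cG(F))\asymp1\wedge r_N ,
\]
where the infimum is over all bounded measurable $F$.
\item[(b)] For $\delta>0$ and the Gaussian shift \eqref{EqG0},
\[
\Delta(\cE_0,\cG_0)\asymp1\wedge\Bigl(r_N+\frac{N^{1/(4\alpha+2)}}{n\delta^2}\Bigr).
\]
\end{enumerate}
In particular, for fixed $\delta>0$ the distance $\Delta(\cE_0,\cG_0)$ has the exact order $1\wedge n^{-(2\alpha-1)/(8\alpha+4)}$.
\end{theorem}

\begin{proof}
The upper bounds are trivial if $\alpha\le1/2$, and in (b) also if $\rho<1$. In the other cases they follow from Theorem \ref{ThmUpper} and \eqref{EqScales}. The lower bounds in (a) are contained in Proposition \ref{PropLower}.

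For the lower bound in (b), take $F=\tilde F_\rho$. Since $F$ is a multiple of $x^{1/4}$, \eqref{EqPsi} gives
\[
a_F=a_*\,\Psi\bigl(x_0/(4\rho)\bigr)\bigl(1+O(M^{-1/2})\bigr)
\]
uniformly in $\rho>0$. We have $\Psi'(0)\ne0$ and $\Psi(y)\to\infty$ as $y\to\infty$, and the only positive solution of $\Psi(y)=1$ is $(1+\sqrt5)/2$. Fix two different values of $x_0$. For each $\rho>0$, at least one of them satisfies $|\Psi(x_0/(4\rho))-1|\gtrsim1\wedge\rho^{-1}$. For this value,
\[
M^{-1/2}+|a_F-a_*|\gtrsim M^{-1/2}+(1\wedge\rho^{-1}),
\]
and Proposition \ref{PropLower} gives the result.
\end{proof}

\begin{corollary}\label{CorIff}
Let $\alpha>0$, $0\le\us^2<R$ and $0<\delta_n=o(\sqrt n)$. The experiments $\cE_0$ and $\cG_0$ with $\delta=\delta_n$ are asymptotically equivalent over $\cS(\alpha,R,\us^2)$ if and only if
\[
\alpha>\frac12,\qquad\us^2>0\qquad\text{and}\qquad\delta_n\,n^{(8\alpha+3)/(16\alpha+10)}\to\infty .
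\]
\end{corollary}

\begin{proof}
We have $N\to\infty$. If $\us^2>0$, then by Theorem \ref{ThmMain}(b) equivalence means that $\alpha>1/2$ and $\rho^{4\alpha+2}/N\to\infty$. The second condition forces $\rho\to\infty$, so that $N\asymp n/\sqrt\rho$. It is therefore the same as $\rho\,n^{-2/(8\alpha+5)}\to\infty$, which is the stated condition on $\delta_n$.

If $\us^2=0$, consider the constant parameters $0$ and $y^2\delta_n^2/n$ for a fixed $y\in(0,1)$. In $\cE_0$, the covariance matrices of $(Y_i)$ are $\delta_n^2\Id$ and $\delta_n^2(\Id+y^2n^{-2}(i\wedge j)_{i,j})$. By \eqref{EqHGauss}, the two laws are at total variation distance $O(y^2)$. In $\cG_0$, the standardized means are $\sqrt{2y}$ apart, so the total variation distance is $\gtrsim\sqrt y$. The difference between these two distances is at most $2\Delta(\cE_0,\cG_0)$. A sufficiently small $y$ shows that $\Delta(\cE_0,\cG_0)$ stays away from zero.
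\end{proof}

\section{Discussion}\label{SecDisc}

The index $(1+\sqrt5)/4$ in \citet{Reiss} comes from two competing demands on the block length $h$. A piecewise constant approximation of $\theta$ requires $Nh^{2\alpha}\to0$. Discarding the information at the block boundaries requires $h^{-1}N^{-2\alpha/(2\alpha+1)}\to0$. These are compatible precisely when $4\alpha^2>2\alpha+1$. Proposition \ref{PropCoupling} removes the first demand. With our longer blocks, the boundaries and the Gaussian approximation each cost at most $M^{-1}$ per block in squared Hellinger distance, up to constants. Lemma \ref{LemEdge} shows that the second cost cannot be avoided.

For $\delta=0$, the model is a Gaussian scale regression, whose equivalence with a logarithmic drift for $\alpha>1/2$ goes back to \citet{GN}. Theorem \ref{ThmMain}(a) adds the exact rate and connects this case with \eqref{EqG0} through all intermediate noise levels. The second term in part (b) has a simple meaning. The information in $\cG_0$ is wrong by a relative amount of order $(n\delta^2)^{-1}$, and $m$ independent testing problems magnify this error by $\sqrt m$.

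For vanishing noise, Corollary \ref{CorIff} also corrects a detail in \citet{Reiss}. Theorem 6.2 there is stated under the condition $\delta_n^{-2}n^{-\alpha}\to0$, which is not sufficient when $\alpha$ is close to one. For example, $\alpha=0.9$ and $\delta_n=n^{-0.43}$ satisfy it, but $(8\alpha+3)/(16\alpha+10)<0.42$. The discrepancy can be traced to the last display of Section A.2 of that paper. The strip around the diagonal contributes a term of order $\delta^{-4}n^{-1}$, which is $O(\delta^{-4}n^{-2\alpha})$ only for $\alpha\le1/2$. In the later version of this step by \citet[Theorem 3.4]{BHMR}, the regularity is indeed capped at $1/2$. The equivalence for fixed $\delta$ is not affected.

Our kernels are obtained from the superposition principle, and we do not claim that they are practical to compute. The constants depend on $\us^2$, and we have not studied how fast this lower bound may tend to zero with $n$. Stochastic volatility is also outside the scope of this paper.

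\appendix
\section{Appendix}

\subsection{Hellinger distance and Gaussian laws}

We use $H^2(\PP,\QQ)=\int(\sqrt{d\PP}-\sqrt{d\QQ})^2\le2$. The distance $H$ dominates the total variation distance and does not increase under Markov kernels. For product measures,
\begin{equation}\label{EqHProd}
H^2\Bigl(\bigotimes_k\PP_k,\bigotimes_k\QQ_k\Bigr)\le\sum_kH^2(\PP_k,\QQ_k).
\end{equation}
If two joint laws have the same first marginal $\mu$ and conditional laws $\PP^y$ and $\QQ^y$, then
\begin{equation}\label{EqHCond}
H^2(\PP,\QQ)=\int H^2(\PP^y,\QQ^y)\,\mu(dy).
\end{equation}
For Gaussian laws we have, with an absolute constant,
\begin{equation}\label{EqHGauss}
H^2(\cN(\mu_1,\Sigma_1),\cN(\mu_2,\Sigma_2))\lesssim
\norm{\Sigma_1^{-1}}\,|\mu_1-\mu_2|^2+\norm{\Sigma_1^{-1}}^2\norm{\Sigma_1-\Sigma_2}_{\HS}^2 .
\end{equation}
Two signals $f,g$ in standard white noise give laws at Hellinger distance at most $\norm{f-g}_{L^2}$. For these facts see \citet[Sections A.1 and A.5]{Reiss}. We shall also use repeatedly that $\sum_{i\in\Z}(1+|i|)^\gamma\omega(i)\lesssim\ell^{1+\gamma}$ for $0\le\gamma\le2$.

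\subsection{Proof of Lemma \ref{LemGreen}}\label{AppGreen}

For $x\in[\us^2,R]$, let $\nu_x\in[0,1)$ solve $\rho(1-\nu)^2=x\nu$. Either $\nu_x\le1/2$ or $(1-\nu_x)^2\ge\us^2/(2\ell^2)$. Hence $\nu_x\le e^{-c_0/\ell}$ for a suitable $c_0$. With the convention $0^0=1$, put
\[
g_x(i)=\frac{\nu_x^{|i|}}{\sqrt{x(x+4\rho)}}\lesssim\ell^{-1}\omega(i),\qquad i\in\Z .
\]
Direct calculation gives
\begin{equation}\label{EqGreenZ}
(x+2\rho)g_x(i)-\rho g_x(i-1)-\rho g_x(i+1)=\mathbf 1(i=0),\qquad
\frac\ell2\sum_{i\in\Z}g_x(i)^2=I_\rho(x).
\end{equation}
The matrix $T=\Gamma^{-1}$ is strictly diagonally dominant, with positive diagonal and nonpositive off-diagonal entries. Thus $\Gamma$ has nonnegative entries, and the coordinatewise inequality $Tf\ge y$ implies $f\ge\Gamma y$. Let $e_j$ denote the unit vectors.

For (i), take $x=\us^2$ and $f_i=g_x(i-j)$. Then $Tf\ge e_j$ by \eqref{EqGreenZ}. For $L_q'$, use instead $f_i=g_x(i-j)+g_x(i+j-1)\le2g_x(i-j)$, which satisfies $f_0=f_1$. For (ii), take $f_i=\nu_x^i$, so that $Tf\ge\rho e_1$, and argue symmetrically at the other end.

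For (iii), fix $i$ and put $f_j=g_{x_i}(j-i)$ and $f=(f_1,\ldots,f_q)^\top$. By \eqref{EqGreenZ},
\[
Tf=e_i+\bigl((x_j-x_i)f_j\bigr)_j+\rho f_0e_1+\rho f_{q+1}e_q .
\]
The second vector on the right has norm $O(\lambda\ell^{-1/2})$. Also $\norm\Gamma\le\us^{-2}$, and $|\rho\Gamma e_1|+|\rho\Gamma e_q|\lesssim\ell^{1/2}$ by (ii). Therefore
\[
|\Gamma e_i-f|+\Bigl(\sum_{j\notin\{1,\ldots,q\}}f_j^2\Bigr)^{1/2}\lesssim\ell^{-1/2}\bigl(\lambda+\omega(i)+\omega(q+1-i)\bigr).
\]
Both $|\Gamma e_i|$ and $(\sum_{j\in\Z}f_j^2)^{1/2}$ are $O(\ell^{-1/2})$. The claim now follows from the second identity in \eqref{EqGreenZ}.\qed

\subsection{Proof of Lemma \ref{LemPilot}}\label{AppPilot}

Let $Z^{(j)}$ have dimension $q$ and covariance matrix $T$. Put $\Gamma=(R\Id+\rho L_q)^{-1}$ and
\[
\hat u_j=\frac{|\Gamma Z^{(j)}|^2-\rho\tr(\Gamma^2L_q)}{\tr\Gamma^2}.
\]
Its mean is a convex combination of the cell averages of $\theta$, with weights $(\Gamma^2)_{ii}/\tr\Gamma^2$. Thus $\E_\theta\hat u_j=\int\theta\,d\mu_j$ for a known probability measure $\mu_j$ on $\Lambda_j$. Lemma \ref{LemGreen}(iii) with $\lambda=0$ gives $\tr\Gamma^2=2I_\rho(R)q/\ell+O(1)\gtrsim M$. Since $0\le\Gamma T\Gamma\le\Gamma$ in the order of quadratic forms,
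\[
\Var_\theta(\hat u_j)=\frac{2\norm{\Gamma T\Gamma}_{\HS}^2}{(\tr\Gamma^2)^2}\le\frac2{\tr\Gamma^2}\lesssim M^{-1}.
\]
The variable $\hat u_j-\E_\theta\hat u_j$ is a linear combination of independent centred $\chi^2(1)$ variables. Its sixth moment is therefore $O(M^{-3})$.

Given $k$, consider the $p+1$ indices $j$ of the other parity that are nearest to $k$. Let $\hat\theta^k$ minimize $\max_j|\hat u_j-\int\theta'\,d\mu_j|$ over $\theta'$ in a finite $M^{-1/2}$-net of $\cS$ for the supremum norm. Then $g=\hat\theta^k-\theta$ satisfies
\[
\max_j\Bigl|\int g\,d\mu_j\Bigr|\le\bar e:=M^{-1/2}+2\max_j|\hat u_j-\E_\theta\hat u_j| .
\]
By continuity, there are points $t_j$ in the closure of $\Lambda_j$ with $|g(t_j)|\le\bar e$. These $p+1$ points are at least $h$ apart and lie, together with $\Lambda_k$, in an interval of length $O(h)$. On this interval, $g$ differs from a Taylor polynomial of degree $p$ by $O(h^\alpha)$. Lagrange's formula for that polynomial gives $\sup_{\Lambda_k}|g|\lesssim\bar e+h^\alpha$, and the claim follows from \eqref{EqScales}.

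In $\cG(F)$, use $\hat u_j=|\Lambda_j|^{-1}\int_{\Lambda_j}dY$ and the uniform distribution $\mu_j$ on $\Lambda_j$. Then $\hat u_j$ is Gaussian with mean $\int F(\theta)\,d\mu_j$ and variance at most $M^{-1}$. Minimizing $\max_j|\hat u_j-\int F(\theta')\,d\mu_j|$ yields points with $|F(\hat\theta^k(t_j))-F(\theta(t_j))|\le\bar e$. Since $F'\gtrsim1$, we have $|g(t_j)|\lesssim\bar e$ and conclude as before.\qed

\subsection{Proof of Proposition \ref{PropCut}}\label{AppCut}

Write $\Sigma=\Sigma_\theta$, let $C=\{c_1,\ldots,c_m\}$, and let $O$ be the set of the other indices. The conditional law of $Z_C$ given $Z_O$ is $\cN(\Pi Z_O,\Xi)$, where
\[
\Pi=\Sigma_{CO}\Sigma_{OO}^{-1},\qquad\Xi=\Sigma_{CC}-\Sigma_{CO}\Sigma_{OO}^{-1}\Sigma_{OC}=\bigl((\Sigma^{-1})_{CC}\bigr)^{-1}.
\]
Define $\hat\Pi$ and $\hat\Xi$ in the same way with $\hat x_i$ in place of $\theta_i$. The kernel $\sK$ keeps $Z_O$ and draws $Z_C$ from $\cN(\hat\Pi Z_O,\hat\Xi)$.

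The points of $C$ are $b\ge\ell$ apart. Bounding row sums by Lemma \ref{LemGreen}(i), we get $\norm{\Xi^{-1}}\lesssim\ell^{-1}$. The only nonzero entries of $\Sigma_{CO}$ are $-\rho$, at the positions $(c,c\pm1)$, and $\Sigma_{OO}$ is block diagonal. By Lemma \ref{LemGreen}(ii), $|\Pi_{ci}|$ and $|\hat\Pi_{ci}|$ are thus at most $\omega(i-c)$, and they vanish unless $i$ lies in a block adjacent to $c$.

Let $D=\diag(\hat x_i-\theta_i)$ and $V=\Sigma_{OO}^{-1}Z_O$. The resolvent identity gives
\[
(\Pi-\hat\Pi)Z_O=\hat\Pi D_{OO}V,\qquad\hat\Xi-\Xi=D_{CC}+\hat\Pi D_{OO}\Pi^\top .
\]
The last matrix is tridiagonal, and its entries in row $c$ are bounded by $\sum_i\omega(i-c)|D_{ii}|$. By \eqref{EqHCond} and \eqref{EqHGauss}, the left-hand side of \eqref{EqCut} is at most a constant times
\[
\sum_{c\in C}\E_\theta\Bigl[\frac1\ell\Bigl(\sum_{i\in O}\omega(i-c)|D_{ii}V_i|\Bigr)^2+\frac1{\ell^2}\Bigl(\sum_{i=1}^n\omega(i-c)|D_{ii}|\Bigr)^2\Bigr].
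\]
Each $V_i$ is centred Gaussian with variance $(\Sigma_{OO}^{-1})_{ii}\lesssim\ell^{-1}$. The Cauchy--Schwarz inequality gives $\norm{D_{ii}V_i}_{L^2}\lesssim\ell^{-1/2}\norm{D_{ii}}_{L^4}$, without any independence assumption. Minkowski's inequality now yields \eqref{EqCut}.

For the last assertion, let $\hat x_i$ be the average of $\hat\theta^k$ over $J_i\subset\Lambda_k$. By Lemma \ref{LemPilot}, the right-hand side of \eqref{EqCut} is $O(m/M)$. The other deficiency is zero.\qed

\subsection{Proof of Proposition \ref{PropLoc}}\label{AppLoc}

\emph{Rescaling.} Map $\Lambda_k$ affinely onto $(0,1]$ and keep the names $\theta,\theta^0$ for the rescaled functions. Number the cells of the block $J_0,\ldots,J_q$, where $J_0$ is the discarded one. In this proof, $M$ stands for $N|\Lambda_k|=(q+1)/\ell$, which changes it by a factor of at most two. The average of a function $f$ over $J_i$ is denoted by $f_i$. Put
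\[
g=\theta-\theta^0,\qquad s=1+\sqrt M\norm g_\infty,\qquad\kappa=1/F'(\theta^0),\qquad f=\sqrt M\,g/\kappa .
\]
After rescaling, $[g^{(p)}]_{\alpha-p}\lesssim h^\alpha\lesssim M^{-1/2}$. For $\alpha>1$, comparison with a Taylor polynomial also gives $\norm{g'}_\infty\lesssim\norm g_\infty+[g^{(p)}]_{\alpha-p}$. Hence $\norm g_{C^\beta}\lesssim sM^{-1/2}$ in all cases. The functions $\theta^0$, $\kappa$ and $1/\kappa$ are bounded in $C^\beta$, so
\begin{equation}\label{Eqf}
\norm f_{C^\beta}+\norm{\kappa f}_{C^\beta}\lesssim s .
\end{equation}

Let $\Gamma=(\diag(\theta^0_1,\ldots,\theta^0_q)+\rho L_q)^{-1}$. For $\phi\in L^2([0,1])$ define
\[
A[\phi]=M^{-1/2}\,\Gamma^{1/2}\diag\bigl((\kappa\phi)_1,\ldots,(\kappa\phi)_q\bigr)\Gamma^{1/2}.
\]
Multiplication by $\Gamma^{1/2}$ turns $\PP_\theta^k$ into $\cN(0,\Id+A[f])$. After rescaling and subtracting a known drift, $\QQ_\theta^k$ is the law of the signal $\sqrt M(F(\theta)-F(\theta^0))$ in standard white noise. By \eqref{EqF}, this signal differs from $f$ by $O(s^2M^{-1/2})$ in the supremum norm.

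Lemma \ref{LemGreen}(i) gives $\sum_j\Gamma_{ij}^2\lesssim\ell^{-1}$, and Jensen's inequality gives $\sum_i(\kappa\phi)_i^2\lesssim M\ell\norm\phi_{L^2}^2$. Therefore
\begin{equation}\label{EqA}
\norm{A[\phi]}\lesssim M^{-1/2}\norm\phi_\infty,\qquad
\norm{A[\phi]}_{\HS}^2=\frac1M\sum_{i,j}\Gamma_{ij}^2(\kappa\phi)_i(\kappa\phi)_j\lesssim\norm\phi_{L^2}^2 .
\end{equation}

\emph{The information operator.} Define $\mathcal J$ on $L^2([0,1])$ by $\sca{\mathcal J\phi}{\tilde\phi}=\frac12\tr(A[\phi]A[\tilde\phi])$. By \eqref{EqA}, $\norm{\mathcal J}\lesssim1$. Explicitly, $\mathcal Jf=0$ on $J_0$ and
\[
\mathcal Jf(t)=\kappa(t)\,\frac\ell2\sum_{j=1}^q\Gamma_{ij}^2(\kappa f)_j,\qquad t\in J_i,\ 1\le i\le q .
\]
For $t\in J_i$, \eqref{Eqf} gives $|(\kappa f)_j-\kappa(t)f(t)|\lesssim s\,((1+|i-j|)/(M\ell))^\beta$. By Lemma \ref{LemGreen}(i), replacing $(\kappa f)_j$ by $\kappa(t)f(t)$ thus causes an error $O(sM^{-\beta})$. Lemma \ref{LemGreen}(iii) applies with $\lambda\lesssim M^{-\beta}$, and $I_\rho(\theta_i^0)=\kappa(t)^{-2}+O(\zeta+M^{-\beta})$. Consequently,
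\[
|\mathcal Jf(t)-f(t)|\lesssim s\bigl(M^{-\beta}+\zeta+\omega(i)+\omega(q+1-i)\bigr),\qquad t\in J_i .
\]
This also holds for $i=0$, since $\omega(0)=1$. From $(q+1)^{-1}\sum_i\omega(i)^2\lesssim M^{-1}$ and $\beta>1/2$ we obtain
\begin{equation}\label{EqJ}
\norm{\mathcal Jf-f}_{L^2}\lesssim s\,(M^{-1/2}+\zeta).
\end{equation}

\emph{Walsh coordinates.} Let $w_1=1,w_2,\ldots$ be the Walsh basis of $L^2([0,1])$ in Paley's order. It satisfies $|w_l|=1$, and its first $2^j$ members span the functions that are constant on dyadic intervals of length $2^{-j}$. By \eqref{Eqf}, the coefficients $x_l=\sca f{w_l}$ satisfy $\sum_{l\ge j}x_l^2\lesssim s^2j^{-2\beta}$ for $j\ge1$. Since $2\beta>1$, summation over $j$ gives
\begin{equation}\label{EqHalf}
\sum_ll\,x_l^2\lesssim s^2 .
\end{equation}
Fix a power of two $d\ge M$, and put $x=(x_1,\ldots,x_d)$ and $\bar f=\sum_{l\le d}x_lw_l$. Then $\norm{\bar f}_\infty\le\norm f_\infty$ and $\norm{f-\bar f}_{L^2}\lesssim sM^{-1/2}$.

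We apply Proposition \ref{PropCoupling} to $A_l=A[w_l]$, $l\le d$. These matrices depend on $\theta^0$ but not on $\theta$, and $A(x)=A[\bar f]$. By \eqref{EqA} we can take $\eta\lesssim M^{-1/2}$ and $K\lesssim1$. If $\norm{A(x)}>1/2$, then $s\gtrsim\sqrt M$ and the assertion holds for any kernels. So assume $\norm{A(x)}\le1/2$. The matrix $\cI$ is the compression of $\mathcal J$ to the span of $w_1,\ldots,w_d$, and \eqref{EqJ} yields
\[
|(\cI-\Id)x|\le\norm{\mathcal J\bar f-\bar f}_{L^2}\lesssim s\,(M^{-1/2}+\zeta).
\]
In view of \eqref{EqHalf}, the kernels of Proposition \ref{PropCoupling} map $\PP_x$ and $\QQ_x$ to each other with Hellinger error $O(s^3(M^{-1/2}+\zeta))$.

\emph{Return to the block experiments.} We have
\[
(\Id-A(x))^{-1}-(\Id+A[f])=A(x)^2(\Id-A(x))^{-1}+A[\bar f-f].
\]
By \eqref{EqA}, this matrix has Hilbert--Schmidt norm $O(s^2M^{-1/2})$. By \eqref{EqHGauss}, the same bound holds for $H(\PP_x,\cN(0,\Id+A[f]))$. On the white noise side, replacing the signal by $\bar f$ also costs $O(s^2M^{-1/2})$. Finally, observing $\bar f$ in white noise is equivalent to $\QQ_x$: one keeps the first $d$ Walsh coefficients or, conversely, appends independent standard normal ones. Composing these kernels and using the triangle inequality proves the proposition.\qed

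\subsection{Proof of Lemma \ref{LemEdge}}\label{AppEdge}

For positive densities $p_0,p_1$, put $\cH(t)=\int p_0^{1/2-\ii t}p_1^{1/2+\ii t}$. The identity
$e^{-|y|/2}=(2\pi)^{-1}\int e^{\ii ty}(1/4+t^2)^{-1}dt$, applied with $y=u+\log(p_1/p_0)$, expresses the Bayes error as
\begin{equation}\label{EqMellin}
\frac1{1+e^u}\int\min(p_0,e^up_1)=\frac1{4\pi\cosh(u/2)}\int_\R\frac{e^{\ii ut}\,\cH(t)}{1/4+t^2}\,dt .
\end{equation}
For $\{\cN(0,1),\cN(\sqrt{2a},1)\}$ we have $\cH(t)=e^{-a(1/4+t^2)}$. Differentiation of \eqref{EqMellin} gives $\partial_a\err_a=-\chi_a$.

For the block experiment, let $\Gamma=(x_0\Id+\rho L_{b-1})^{-1}$, and let $\phi_i$ be the average of $\phi$ over $(i/b,(i+1)/b]$, $1\le i\le b-1$. Denote by $\lambda_j\ge0$ the eigenvalues of $M^{-1/2}\Gamma^{1/2}\diag(\phi_i)\Gamma^{1/2}$, and put $s_k=\sum_j\lambda_j^k$. A linear transformation turns the two laws into $\cN(0,\Id)$ and $\cN(0,\diag(1+\lambda_j))$. Since $\phi$ is Lipschitz, parts (i) and (iii) of Lemma \ref{LemGreen} give
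\[
\max_j\lambda_j\lesssim M^{-1/2},\qquad s_1\lesssim M^{1/2},\qquad
s_2=\frac1M\sum_{i,j}\Gamma_{ij}^2\phi_i\phi_j=4a_*+O(M^{-1}).
\]
Hence $s_3\lesssim M^{-1/2}$ and $s_4\lesssim M^{-1}$. From $s_2^2\le s_1s_3$ we conclude that $s_3\asymp M^{-1/2}$. We set
\[
a=(s_2-s_3)/4,\qquad\varsigma=s_3/(12a).
\]

With $z=1/2-\ii t$, a Gaussian integral gives $\cH(t)=\prod_j(1+\lambda_j)^{z/2}(1+z\lambda_j)^{-1/2}$. For $|t|\le M^{1/6}$, expanding the logarithms yields
\[
\cH(t)=\exp\Bigl(-\Bigl(\frac14+t^2\Bigr)\Bigl(a+\frac{\ii ts_3}6\Bigr)+O\Bigl(\frac{1+t^4}M\Bigr)\Bigr),
\]
and therefore
\[
\cH(t)=e^{-a(1/4+t^2)}\Bigl(1-\Bigl(\frac14+t^2\Bigr)\frac{\ii ts_3}6+O\Bigl(\frac{1+t^6}M\Bigr)\Bigr).
\]
The product formula shows that $|\cH(t)|$ decreases in $|t|$. Thus $|\cH(t)|\lesssim\exp(-aM^{1/3})$ for $|t|\ge M^{1/6}$, and this range contributes $O(M^{-1})$ to \eqref{EqMellin}. We obtain
\[
\err(u)=\err_a(u)-\frac{s_3}{24\pi\cosh(u/2)}\int_\R\ii t\,e^{\ii ut}e^{-a(1/4+t^2)}\,dt+O(M^{-1}).
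\]
The integral equals $-\frac u{2a}\sqrt{\pi/a}\,e^{-a/4-u^2/(4a)}$, so the middle term is $\varsigma\,u\,\chi_a(u)$.\qed

\end{document}
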